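\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\df}{\mathrm{d}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\nonumber}

\title{The Three-Loop Trijet Soft Function and\\
the Coplanar Energy Correlator at N$^3$LL$'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coplanar limit of the three-point energy correlator (EEEC) probes three-jet
production at lepton colliders, and its resummation has so far reached
next-to-next-to-next-to-leading logarithmic (N$^3$LL) accuracy. In this paper, we extend
it to N$^3$LL$'$ with full color dependence. The missing ingredient was the three-loop
transverse momentum dependent (TMD) soft function with three Wilson lines, which contains
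a tripole correlation that cannot be obtained from two-line results. We show that the
tripole is determined by a classical Yang--Mills action, and we evaluate this action in
closed form. Its ultraviolet pole reproduces the known non-dipole anomalous dimension. Its
finite part, $\frac{16}{3}\zeta_3^2+\frac{124}{3}\zeta_6$, is new. We also show that the
factorization theorem contains a linearly polarized gluon term, which was previously
omitted and already contributes at NNLL. To our knowledge, this is the first N$^3$LL$'$
formula for a trijet event shape.
\end{abstract}

\tableofcontents

\section{Introduction}

Energy correlators~\cite{Basham} are among the few collider observables that can be
studied analytically at high orders in QCD (see Ref.~\cite{Review} for a review). The best
understood example is the two-point correlator (EEC). Its back-to-back limit obeys a
transverse momentum dependent (TMD) factorization theorem~\cite{MoultZhu}, which has been
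used for resummation at N$^3$LL$'$~\cite{EMV} and N$^4$LL~\cite{DMV,MZZ}. The three-point
correlator (EEEC)~\cite{Chen,YanZhang,YangZhang} has a similar Sudakov region, in which
the three detectors approach a common plane. This region is dominated by three-jet events,
where the color correlations are richer than those of a single dipole.

The all-order study of the coplanar limit was initiated by Gao, Yang and
Zhang~\cite{GYZ}. They selected three jets $J_{1,2,3}$ with a Durham cut
$y_3>y_{\rm cut}$ and introduced the distribution
\begin{equation}\label{eq:def}
 \frac{\df\sigma}{\df\tau_p}=\sum_{h_i\in J_i}\ \int_{y_3>y_{\rm cut}}\!\df\sigma\,
 \frac{E_{h_1}E_{h_2}E_{h_3}}{E_{J_1}E_{J_2}E_{J_3}}\,
 \delta\bigl(\tau_p-|(\hat n_{h_1}\times\hat n_{h_2})\cdot\hat n_{h_3}|\bigr)\,,
\end{equation}
where $\hat n_h$ is the direction of hadron $h$. For $\tau_p\to0$ they factorized
Eq.~\eqref{eq:def} into hard, jet and soft functions, and resummed it to N$^3$LL using the
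two-loop value of each function. We are not aware of a result beyond this order.

The next order, N$^3$LL$'$, requires all of these functions at three loops. The jet
functions are known~\cite{LYZZ,EMV,EMVFF,ZhuPol}, and the three-loop amplitudes for
$\gamma^*\to q\bar qg$ have just been completed in full color~\cite{ThreeLoopAmp}. The
remaining obstacle is the soft function. Through two loops it is a product of
dipoles~\cite{TEEC,GYZ}, and the dipole is known to three loops~\cite{LiZhu}. At three
loops, however, there is also a correlation among all three Wilson lines, with color factor
\begin{equation}\label{eq:Tdef}
 \cT=\sum_{i=1}^3\cT_i\,,\qquad
 \cT_i=f_{abe}f_{cde}\,\{\bT_i^a,\bT_i^d\}\,\bT_j^b\,\bT_k^c\,,
 \qquad \{i,j,k\}=\{1,2,3\}\,.
\end{equation}
We call it the tripole (Ref.~\cite{GYZ} uses the name quadrupole). Its scale dependence
follows from the soft anomalous dimension of Almelid, Duhr and Gardi~\cite{ADG}, while its
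finite part was left open in Ref.~\cite{GYZ}. The closest existing calculation is that of
Liu and Stahlhofen~\cite{LiuStahlhofen}, who obtained the three-loop threshold soft
function for three partons, including its tripole. That function has a lightlike
separation between amplitude and conjugate amplitude, and does not determine the TMD one.
For the $N$-jettiness soft function, the three-loop dipole terms were computed
recently~\cite{Njettiness}.

In this paper, we calculate the TMD tripole. Let $R$ be the ratio of the trijet soft
function to its dipole part. With $a=\alpha_s(\mu)/(4\pi)$, $L_b=\ln(b^2\mu^2/b_0^2)$ and
$b_0=2e^{-\gamma_E}$, our main result is
\begin{equation}\label{eq:main}
 \boxed{\;R(b,\mu)=1+a^3\,\cT\left[16\,(\zeta_5+2\zeta_2\zeta_3)\,L_b
 +\frac{16}{3}\,\zeta_3^2+\frac{124}{3}\,\zeta_6\right]+\cO(a^4)\;}
\end{equation}
in the $\overline{\rm MS}$ scheme, for any gauge group and any three representations
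coupled to a singlet. It completes the ingredients for the coplanar EEEC at N$^3$LL$'$.

The calculation rests on three observations. First, $\cT$ is the only three-loop color
structure that is quartic in the color charges, so its coefficient can be read off from a
classical field. Second, the three directions can be made permutation symmetric, and then
the color charges do not precess. Third, the remaining integral runs over two points in an
ideal hyperbolic triangle, and reduces to one dimension. The coefficient of $L_b$ in
Eq.~\eqref{eq:main} is an output of this calculation, so its agreement with Ref.~\cite{ADG}
tests the method.

Several of our tools are borrowed. We use the semiclassical description of Wilson lines in
large representations~\cite{Wong,Cuomo}, their radial description as static
charges~\cite{ChienAdS}, the conformal mapping of TMD soft functions~\cite{Vladimirov}, and
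the chord distribution of an ideal triangle~\cite{BridgemanDumas}. Static charges on the
sphere and Laplace equations have also been used in very recent work on the soft anomalous
dimension~\cite{Laplacian,dAlembertian}.

We also amend the N$^3$LL formula of Ref.~\cite{GYZ} in two places. We include the linear
polarization of the gluon jet, and we correct the sign of the tripole anomalous dimension.
Our results are analytic. We take the leading-power separation into hard, collinear and
soft modes from Ref.~\cite{GYZ}, and we do not present numerical distributions.

The paper is organized as follows. Sec.~\ref{sec:fact} gives the factorization theorem,
including gluon polarization. Sec.~\ref{sec:soft} derives Eq.~\eqref{eq:main}. The
N$^3$LL$'$ formula is presented in Sec.~\ref{sec:resum}. In Sec.~\ref{sec:analysis}, we
discuss three gluon jets and show that the dependence on the trijet shape is fixed at
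N$^4$LL. The required integrals are evaluated in the appendices.

\section{Factorization in the coplanar limit}\label{sec:fact}

In this section, we write the factorization theorem for $e^+e^-\to\gamma^*\to q\bar qg$ in
a form that isolates the factor $R$. We label the partons by $\{1,2,3\}=\{q,\bar q,g\}$.

\subsection{Kinematics}

The shape of the three jets is described by
\begin{equation}
 u=\frac{s_{q\bar q}}{Q^2}\,,\qquad v=\frac{s_{qg}}{Q^2}\,,\qquad
 w=\frac{s_{\bar qg}}{Q^2}\,,\qquad u+v+w=1\,.
\end{equation}
At leading power, $\tau_p=\xi|k_y|/Q$. Here $k_y$ is the sum of the soft and collinear
recoil momenta normal to the trijet plane, and
$\xi=4\sqrt{uvw}/[(1-u)(1-v)(1-w)]$~\cite{GYZ}. Fourier transforming in $k_y$ gives
\begin{equation}\label{eq:fourier}
 \frac{1}{\sigma_{\rm LO}}\frac{\df\sigma}{\df\tau_p}
 =\int_T\df v\,\df w\;\frac{2Q}{\pi\xi}\int_0^\infty\df b\,
 \cos\Bigl(\frac{bQ\tau_p}{\xi}\Bigr)\,W(b,v,w)\,,
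\end{equation}
where $T$ is the region $y_3>y_{\rm cut}$ and
$\sigma_{\rm LO}=\sigma_0C_F\alpha_s(Q)/(4\pi)$, with $\sigma_0$ the Born cross section for
$e^+e^-\to q\bar q$. The vector $b^\mu$ is normal to the plane, so $n_i\cdot b=0$ for each
lightlike jet direction $n_i$.

\subsection{Factorization theorem}

The hard amplitude and the gluon jet function both carry the polarization index of the
gluon. By parity and rotational invariance about the jet axis, the jet function is a linear
combination of $\delta_\perp^{\mu\nu}$ and $b^\mu b^\nu/b^2$. It is therefore diagonal in
the basis of polarizations normal to the plane ($\perp$) and in the plane ($\parallel$). We
write its eigenvalues as $J_g+J_L$ and $J_g-J_L$, respectively. Soft Wilson lines do not
act on spin, so
\begin{equation}\label{eq:fact0}
 W=\bigl(H\,J_g+H_L\,J_L\bigr)\,J_q\,J_{\bar q}\,S\,,\qquad
 H=H_\perp+H_\parallel\,,\qquad H_L=H_\perp-H_\parallel\,.
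\end{equation}
The term $H_LJ_L$ was dropped in Ref.~\cite{GYZ}. We show below that neither factor
vanishes. The same mechanism is known for $V+$jet production at hadron
colliders~\cite{ChienPol,TEEC}.

The soft function is
\begin{equation}
 S=\langle0|\,\langle s|\,\overline{\rm T}\bigl[Y_1^\dagger Y_2^\dagger Y_3^\dagger\bigr](b)\;
 {\rm T}\bigl[Y_1Y_2Y_3\bigr](0)\,|s\rangle\,|0\rangle\,,
\end{equation}
where $Y_i$ is an outgoing Wilson line along $n_i$ and $|s\rangle$ is the normalized color
singlet. Let $S_i(b,\mu,\nu)$ be the back-to-back TMD soft function in the representation
of parton $i$, with rapidity scale $\nu$. We define $R$ by
\begin{equation}\label{eq:Rdef}
 S=R\,\prod_{i=1}^3\sqrt{S_i(b,\mu,\nu_i)}\,,\qquad
 \nu_i^2=\nu^2\,\frac{(n_i\cdot n_j)(n_i\cdot n_k)}{2\,n_j\cdot n_k}\,.
\end{equation}
Color conservation gives $-2\,\bT_i\cdot\bT_j=C_i+C_j-C_k$, and $\ln S_i$ is linear in
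$\ln\nu$. Through three loops, the product in Eq.~\eqref{eq:Rdef} is thus the dipole formula
of Refs.~\cite{TEEC,GYZ}.

Each square root combines with a jet function into $\hat J_i=J_i\sqrt{S_i}$. This is the
soft-subtracted jet function of the back-to-back EEC, evaluated at the Collins--Soper scale
$Q_i^2=s_{ij}s_{ik}/s_{jk}$:
\begin{equation}
 Q_q^2=Q^2\,\frac{uv}{w}\,,\qquad Q_{\bar q}^2=Q^2\,\frac{uw}{v}\,,\qquad
 Q_g^2=Q^2\,\frac{vw}{u}\,.
\end{equation}
The functions $J_L$ and $J_g$ are components of one operator and renormalize in the same
way, so $r=J_L/J_g$ depends only on $b$. We arrive at
\begin{equation}\label{eq:fact}
 W=\bigl[H(v,w,\mu)+r(b)\,H_L(v,w,\mu)\bigr]\,R(b,\mu)\,
 \prod_{i=1}^3\hat J_i(b,\mu,Q_i^2)\,.
\end{equation}

All other factors in Eq.~\eqref{eq:fact} are independent of the rapidity regulator, and so
$R$ is too. In particular, $R$ is invariant under separate rescalings of the $n_i$. These
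rescalings can be used to set
\begin{equation}\label{eq:sym}
 n_1\cdot n_2=n_2\cdot n_3=n_3\cdot n_1=\tfrac12\,.
\end{equation}
Hence $R$ does not depend on the trijet shape at any order, as our notation anticipates.

\subsection{Ingredients}

\subsubsection{Hard function}

The functions $H_{\perp}$ and $H_\parallel$ are the squared, $\overline{\rm MS}$-subtracted
amplitudes for the two gluon polarizations, summed over the other spins and averaged over
the beam direction. They follow from the helicity amplitudes, which are known at two
loops~\cite{Garland,TwoLoopAmp} and at three loops~\cite{ThreeLoopAmp}.

At tree level, the normal polarization vector is orthogonal to all three momenta. The two
diagrams then do not interfere, and they give $H_\perp^{(0)}=v/w+w/v$. Together with the
unpolarized result, this yields
\begin{equation}\label{eq:H0}
 H^{(0)}=2\,\frac{(1-v)^2+(1-w)^2}{vw}\,,\qquad H_L^{(0)}=-\frac{4u}{vw}\,.
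\end{equation}
Eq.~\eqref{eq:H0} is the long-known preference of the gluon to be polarized in the event
plane~\cite{Olsen}.

\subsubsection{Jet function}

The jet functions are energy-weighted moments of the TMD fragmentation matching
coefficients. The unpolarized ones are known to three loops~\cite{LYZZ,EMVFF,EMV}. The
linearly polarized coefficients are known at two loops~\cite{LYZZpol} and at three
loops~\cite{ZhuPol}.

We derive the first term of $r$ to fix its sign and normalization. Let $\phi$ be the angle
between the gluon polarization and the transverse momentum of a splitting. The
$\phi$-dependent part of the splitting functions, summed over $gg$ and $q\bar q$, is
$(C_A-2T_Fn_f)\,z(1-z)\cos2\phi$. The energy weights of the two daughters add up to one, and
for every $b\neq0$
\begin{equation}
 \int\frac{\df k_T^2}{k_T^2}\int\frac{\df\phi}{2\pi}\,\cos2\phi\;e^{ibk_T\cos\phi}=-1\,.
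\end{equation}
Multiplying by $\alpha_s/(2\pi)$ and integrating over $z$, we find
\begin{equation}\label{eq:r1}
 r(b)=\frac{2T_Fn_f-C_A}{3}\,a(\mu_b)+\cO(a^2)\,,\qquad \mu_b=\frac{b_0}{b}\,,
\end{equation}
in agreement with Refs.~\cite{LYZZpol,ChienPol}.

\subsubsection{Evolution equations}

The jet functions and $R$ satisfy
\begin{align}
 \frac{\df\ln\hat J_i}{\df\ln\mu^2}&=-\frac{\Gamma_i}{2}\ln\frac{Q_i^2}{\mu^2}-\gamma_i\,,&
 \frac{\df\ln\hat J_i}{\df\ln Q_i^2}&=-\cD_i(b,\mu)\,,\nn\\
 \frac{\df\cD_i}{\df\ln\mu^2}&=\frac{\Gamma_i}{2}\,,&
 \frac{\df\ln R}{\df\ln\mu^2}&=\gamma_R\,.\label{eq:RG}
\end{align}
Here $\Gamma_i$, $\gamma_i$ and $\cD_i$ are the cusp, collinear and rapidity anomalous
dimensions. Their leading terms are $\Gamma_i=4C_ia$, $\gamma_q=-3C_Fa$,
$\gamma_g=-\beta_0a$ and $\cD_i=2C_iaL_b$. Since $W$ does not depend on $\mu$, both $H$ and
$H_L$ evolve in $\ln\mu^2$ with
\begin{equation}\label{eq:gH}
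 \gamma_H=\sum_{i=1}^3\Bigl(\frac{\Gamma_i}{2}\ln\frac{Q_i^2}{\mu^2}+\gamma_i\Bigr)-\gamma_R\,.
\end{equation}
Each $\Gamma_i$ is taken in its own representation, which accounts for the violation of
Casimir scaling at four loops~\cite{BecherNeubert}.

\section{Three-loop soft function}\label{sec:soft}

We now calculate $R$ in $d=4-2\eps$ dimensions, with the normalization~\eqref{eq:sym}.
Following Ref.~\cite{Collins}, we regulate rapidity divergences by tilting the lines into
spacelike directions,
\begin{equation}
 \tilde n_i=n_i-\delta\,(n_j+n_k)\,,\qquad \delta\to0^+\,,
\end{equation}
and we remove the regulator at fixed small $\eps>0$. Distinct points on the tilted lines are
spacelike separated, so time ordering is irrelevant. Thus $S$ is an ordinary correlator of
three lines, each running from the junction at $0$ to infinity and back to the junction at
$b$. Every permutation of the three directions is realized by a Lorentz transformation that
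leaves $b$ fixed.

\subsection{Color structure}

By non-abelian exponentiation~\cite{Gatheral,FrenkelTaylor,GSW}, $\ln S$ contains only
connected color factors. Through three loops they have at most four generators, which we
may symmetrize on each line. The possibilities are as follows.
\begin{itemize}
\item Terms with two generators are linear combinations of the Casimirs $C_i$.
\item With three generators, $f^{abc}\bT_1^a\bT_2^b\bT_3^c$ vanishes on a singlet. A
$d^{abc}$ term would require a quark loop with three gluons, and vanishes by Furry's theorem.
\item With four generators, we have $\cT_i$ and
$\cT_{ij}=f_{abe}f_{cde}\{\bT_i^a,\bT_i^d\}\{\bT_j^b,\bT_j^c\}$. Inserting
$\bT_k=-\bT_i-\bT_j$ in Eq.~\eqref{eq:Tdef} gives $\cT_i=-\frac12\cT_{ij}$ up to Casimir
terms, for both $j\neq i$. Since $\cT_{ij}=\cT_{ji}$, each of these structures is a multiple
of $\cT$ up to Casimir terms.
\end{itemize}
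Therefore
\begin{equation}\label{eq:color}
 \ln S=\sum_i C_i\,s_i+c\,\cT+\cO(g^8)\,,
\end{equation}
where $s_i$ and $c$ do not depend on the three representations. The coefficient $c$ is of
order $g^6$ and is also independent of the gauge group. If one representation is trivial,
then $\cT=0$ and $S$ is a two-line soft function. This identifies the first term of
Eq.~\eqref{eq:color} with the dipole part, so that $\ln R=c\,\cT$.

We can now compute $c$ with any convenient group and representations. We choose $SU(2)$
with large spins. The generators become vectors $t_i$ obeying $t_1+t_2+t_3=0$, and
\begin{equation}\label{eq:Tcl}
 \cT\to6\,|t_1\times t_2|^2\,.
\end{equation}
The Casimir terms are only quadratic in the spins. Hence $c$ is fixed by the term of order
$g^6t^4$ in $\ln S$.

\subsection{Classical field}

In the limit $t\to\infty$ at fixed $g^2t$, the coherent-state path integral for the Wilson
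lines is dominated by a saddle point~\cite{Wong,Cuomo}. The terms of order $g^{2n}t^{n+1}$
in $\ln S$ are given by minus the classical action, and fluctuations have fewer powers of
$t$. At the saddle, $A_\mu$ solves the Yang--Mills equation with the lines as sources. Each
$t_i$ precesses about $\tilde n_i\cdot A$ along its line, and the singlet projections impose
$\sum_it_i=0$ at the junctions.

The symmetry removes the precession. Consider the linearized field $A^{(1)}$ of constant
charges, in any gauge that respects the permutations. On line 1, the reflection
$2\leftrightarrow3$ implies that $t_2$ and $t_3$ enter $\tilde n_1\cdot A^{(1)}$ with equal
coefficients. Since $t_2+t_3=-t_1$, this field is parallel to $t_1$. The same holds on the
other two lines, so constant charges solve their equations through first order in $g^2t$.

Because the action is stationary, its $g^6t^4$ term requires only constant $t_i$ and the
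first correction to $A^{(1)}$. We use the Euclidean action, with
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+gA_\mu\times A_\nu$. In Lorenz gauge, the
correction obeys $-\partial^2A^{(2)}_\mu=j_\mu$, where
\begin{equation}\label{eq:j}
 j_\mu=g\,\partial_\nu\bigl(A^{(1)}_\nu\times A^{(1)}_\mu\bigr)
 +g\,A^{(1)}_\nu\times F^{(1)}_{\nu\mu}
\end{equation}
and $F^{(1)}=\df A^{(1)}$. This current is conserved because there is no precession.
Eliminating $A^{(2)}$ gives
\begin{equation}\label{eq:S4}
 \ln R\big|_{g^6t^4}=\frac12\int\df^dx\,\df^dx'\,j_\mu(x)\cdot D(x-x')\,j_\mu(x')
 -\frac{g^2}{4}\int\df^dx\,\bigl(A^{(1)}_\mu\times A^{(1)}_\nu\bigr)^2\,,
\end{equation}
with
\begin{equation}
 D(x)=N_\eps\,(x^2)^{\eps-1}\,,\qquad N_\eps=\frac{\Gamma(1-\eps)}{4\pi^{2-\eps}}\,.
\end{equation}

After the Wick rotation, the lines point along $in_i$, where the products $n_i\cdot n_j$
keep their positive Minkowski values. Linear denominators are to be read as
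\begin{equation}\label{eq:i0}
 \frac{1}{n\cdot x+i0}=-i\int_0^\infty\df s\;e^{is\,n\cdot x}\,.
\end{equation}
With Schwinger parameters for the other factors, all integrals over $x$ are Gaussian. The
results are analytic functions of the scalar products, and may be continued from real
Euclidean vectors.

We next choose the gauge. A ray from the origin along $\tilde n$ has a field strength
proportional to $x\wedge\tilde n\int_0^\infty\df s\,[(x-is\tilde n)^2]^{\eps-2}$. Per unit
charge, it can be written as
\begin{equation}
 \frac{N_\eps}{2}\;\df\Bigl(\frac{|x|^{2\eps}}{\eps}\Bigr)\wedge
 \df\Psi\Bigl(\frac{\tilde n\cdot x}{|x|}\Bigr)\,,\qquad
 \Psi(y)=\ln y+\text{const}+\cO\bigl((\tilde n^2/y^2)^{1-\eps}\bigr)\,.
\end{equation}
We take the radial potential $-\frac12N_\eps\Psi\,\df(|x|^{2\eps}/\eps)$, and similarly for
the rays from $b$, which have opposite charge. In the sum over lines, the constant and the
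term $\ln|x|$ cancel because $\sum_it_i=0$. Moreover,
$\tilde n_i\cdot(x-b)=\tilde n_i\cdot x$. For $\delta\to0$ we therefore obtain
\begin{equation}\label{eq:A1}
 A^{(1)}_\mu=-\frac{igN_\eps}{2}\,\Phi\,\partial_\mu\varphi\,,\qquad
 \Phi=\sum_it_i\,\ell_i\,,\qquad \varphi=\frac{r_0^{2\eps}-r_b^{2\eps}}{\eps}\,,
\end{equation}
where $\ell_i=\ln(n_i\cdot x+i0)$, $r_0=|x|$ and $r_b=|x-b|$.

In this gauge, the limit $\delta\to0$ can be taken inside Eq.~\eqref{eq:S4}. There are two
regions in which the expansion of $\Psi$ fails.
\begin{itemize}
\item Very close to one junction, it fails for the rays from the other junction. Their
radial potential is less singular there by a power of the distance, so this region is power
suppressed. This would not be true in Feynman gauge.
\item Elsewhere, it fails when a parameter $s_i$ in Eq.~\eqref{eq:i0} is large. The Gaussian
integrals damp every product $s_is_j$ with $i\neq j$, so this happens for one line at a
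time, in its collinear region. Near line 1, the difference $\ell_2-\ell_3$ vanishes linearly
in the angle. The field is then parallel to $t_1$ up to a power correction, which suppresses
both terms of Eq.~\eqref{eq:S4}.
\end{itemize}
Accordingly, the lightlike integral below converges without a rapidity regulator.

Eq.~\eqref{eq:A1} has two useful properties. First, $A^{(1)}_\mu\times A^{(1)}_\nu=0$.
Second, $\partial\Phi\cdot\partial\varphi=0$. To see this, let $x_\parallel$ be the
projection of $x$ on the three-dimensional span of the $n_i$. Then $\Phi$ is a homogeneous
function of $x_\parallel$ of degree zero, whereas $\varphi$ depends on $x_\parallel$ only
through $x_\parallel^2$. The current reduces to
\begin{equation}
 j_\mu=\frac{g^3N_\eps^2}{4}\,(\partial\varphi)^2\;\Phi\times\partial_\mu\Phi
 =\frac{g^3N_\eps^2}{4}\,(t_1\times t_2)\,(\partial\varphi)^2\,\theta_\mu\,,
\end{equation}
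where
\begin{equation}\label{eq:theta}
 \theta_\mu=\sum_{(ij)=(12),(23),(31)}
 \bigl(\ell_i\,\partial_\mu\ell_j-\ell_j\,\partial_\mu\ell_i\bigr)
\end{equation}
is homogeneous of degree $-1$ in $x_\parallel$. Using Eq.~\eqref{eq:Tcl}, we find that the
entire bare tripole is a single integral,
\begin{equation}\label{eq:RI}
 \ln R_{\rm bare}=\frac{g^6N_\eps^4}{192}\,\cT\,I\,,\qquad
 I=\int\df^dx\,\df^dx'\,\bigl[(\partial\varphi)^2\theta_\mu\bigr](x)\,D(x-x')\,
 \bigl[(\partial\varphi)^2\theta_\mu\bigr](x')\,.
\end{equation}

\subsection{Radial integral}

By dimensional analysis $I\propto b^{6\eps}$, so we set $|b|=1$. The inversion
$x\mapsto b+(x-b)/r_b^2$ fixes the origin and sends the second junction to infinity. Write
the image point as $e^\sigma\hat x$, with $\hat x\in S^{d-1}$. Then
\begin{equation}
 \df x^2=\Omega^2\,(\df\sigma^2+\df\hat x^2)\,,\qquad \sigma=\ln\frac{r_0}{r_b}\,,\qquad
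 \Omega=r_0r_b=\frac{1}{2\cosh\sigma-2\cos\gamma}\,,\qquad
 \hat x_\parallel=\frac{x_\parallel}{\Omega}\,.
\end{equation}
Here $\cos\gamma=\hat x\cdot b$, and $\gamma$ is also the angle between $x$ and $x-b$.

We treat each Cartesian component in Eq.~\eqref{eq:RI} as a scalar source. The scalar
propagator is conformally covariant in any dimension. On the cylinder it becomes
\begin{equation}
 (-\partial_\sigma^2+M^2)^{-1}\,,\qquad M^2=-\nabla^2_{S^{d-1}}+(1-\eps)^2\,,
\end{equation}
and the source is multiplied by $\Omega^{3-\eps}$. From Eq.~\eqref{eq:A1},
\begin{equation}
 (\partial\varphi)^2=4\bigl[r_0^{4\eps-2}+r_b^{4\eps-2}-2(r_0r_b)^{2\eps-1}\cos\gamma\bigr]\,.
\end{equation}
Since $\theta_\mu(x)=\theta_\mu(\hat x)/\Omega$, the source on the cylinder is
$4f\,\theta_\mu(\hat x)$, with
\begin{equation}\label{eq:f}
 f=(2\cosh\sigma-2\cos\gamma)^{-\eps}\;
 \frac{\cosh[(1-2\eps)\sigma]-\cos\gamma}{\cosh\sigma-\cos\gamma}
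 =e^{-3\eps|\sigma|}+\eps\,f_1\,.
\end{equation}

The remainder $f_1$ has a finite limit as $\eps\to0$ and decays exponentially in $|\sigma|$.
Its only singularity is a logarithm at $\sigma=\gamma=0$, which is integrable. The operator
$M^2$ has a gap, so all terms containing $f_1$ contribute only $\cO(\eps)$ to $I$. For the
first term in Eq.~\eqref{eq:f}, we set $\kappa=3\eps$ and use
\begin{equation}
 \int\df\sigma\,\df\sigma'\,e^{-\kappa|\sigma|-\kappa|\sigma'|}\,
 \frac{e^{-M|\sigma-\sigma'|}}{2M}
 =\frac{M+2\kappa}{\kappa M(M+\kappa)^2}=\frac{1}{\kappa M^2}+\cO(\kappa)\,.
\end{equation}
There is no term of order $\kappa^0$. Both the pole and the finite part of $I$ are therefore
determined by one angular integral,
\begin{equation}\label{eq:IX}
 I=b^{6\eps}\Bigl[\frac{16}{3\eps}\,X+\cO(\eps)\Bigr]\,,\qquad
 X=\int_{S^{d-1}}\df\hat x\;\theta_\mu\,M^{-2}\,\theta_\mu\,,
\end{equation}
which we need through $\cO(\eps)$.

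\subsection{Angular integral}

We first write $\theta_\mu$ as a superposition of simple poles. The unit timelike vectors
$p$ in the span of the $n_i$ form a hyperbolic plane. The $n_i$ are the vertices of an ideal
triangle $\triangle$ in this plane, with area $\pi$. Along the side from $n_i$ to $n_j$ we
have $p=e^{-y}n_i+e^{y}n_j$. Integrating over $|y|<Y$ gives
\begin{equation}
 \int\frac{\df p_\mu}{p\cdot x}=Y\,\partial_\mu(\ell_j-\ell_i)
 +\frac12(\ell_j-\ell_i)\,\partial_\mu(\ell_i+\ell_j)+o(1)\,,\qquad Y\to\infty\,.
\end{equation}
The terms in $Y$ cancel in the sum over sides, and the arcs that close the three corners
give no contribution. Comparing with Eq.~\eqref{eq:theta} and using Stokes' theorem, we
obtain
\begin{equation}\label{eq:stokes}
 \theta_\mu=-2\oint_{\partial\triangle}\frac{\df p_\mu}{p\cdot x+i0}
 =\pm2\int_\triangle\df A_p\;L_\mu\,\frac{1}{p\cdot x+i0}\,,\qquad
 L_\mu=\varepsilon_{\mu\nu\rho}\,p^\nu\frac{\partial}{\partial p_\rho}\,.
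\end{equation}
The second equality holds because the Killing vector $L_\mu$, contracted with the area form
$\df A_p$, is $\pm\df p_\mu$. The sign is a choice of orientation and drops out of $X$.

Next, we define the scalar kernel
\begin{equation}\label{eq:k}
 k=\int_{S^{d-1}}\df\hat x\;\frac{1}{p\cdot\hat x+i0}\;M^{-2}\;\frac{1}{p'\cdot\hat x+i0}\,,
\end{equation}
which depends only on $p\cdot p'=\cosh\eta$. Its invariance implies $L'_\mu k=-L_\mu k$. Hence
$L\cdot L'\,k=(\sinh\eta\;k')'/\sinh\eta$, where primes on functions denote derivatives, and
\begin{equation}\label{eq:Xtri}
 X=4\int_\triangle\df A_p\int_\triangle\df A_{p'}\,\frac{(\sinh\eta\;k')'}{\sinh\eta}\,.
\end{equation}
The collinear regions are the cusps of $\triangle$. They have finite area and the integrand
is bounded, so they cause no divergence. The same applies to the terms with $f_1$ that we
dropped above.

For any function $F$ of the distance between two points of $\triangle$,
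App.~\ref{app:tri} gives
\begin{equation}\label{eq:chord}
 \int_\triangle\df A_p\int_\triangle\df A_{p'}\,F(\eta)
 =12\int_0^\infty\frac{z\,\df z}{\sinh^2z}\int_0^z\df\eta\,(z-\eta)\sinh\eta\;F(\eta)\,.
\end{equation}
We apply this to Eq.~\eqref{eq:Xtri} and write $k=\tilde P(\eta)/(N_\eps\sinh\eta)$. The
inner integral becomes $N_\eps^{-1}\int_0^z\df\eta\,(\tilde P'-\tilde P\coth\eta)$. To
integrate by parts, we introduce
\begin{equation}
 U(z)=z\coth z-\ln(2\sinh z)\,,\qquad m(z)=\tfrac12\bigl[\ln^2(2\sinh z)-z^2\bigr]\,.
\end{equation}
These functions decay exponentially at large $z$ and satisfy $U'=-z/\sinh^2z$ and
$m'=-U'-U\coth z$. All boundary terms vanish, and we find
\begin{equation}\label{eq:X1d}
 X=\frac{48}{N_\eps}\int_0^\infty\df z\;U\,\bigl(\tilde P'-\tilde P\coth z\bigr)
 =-\frac{48}{N_\eps}\int_0^\infty\df z\;m(z)\,\tilde P'(z)\,.
\end{equation}

It remains to calculate $k$. We do so for real Euclidean vectors with
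$p\cdot p'=\cos\vartheta$, and then continue to $\vartheta=i\eta$. By rotational invariance,
the Laplacian in Eq.~\eqref{eq:k} can be moved from $\hat x$ to $p$. Applying $M^2$ then
removes the propagator. The remaining integral is done with one Feynman parameter and
$\int\df\hat x\,(p\cdot\hat x+i0)^{-2}=-(d-2)\,{\rm vol}(S^{d-1})=-1/N_\eps$, which holds for
unit $p$. This gives the exact equation
\begin{equation}\label{eq:ode}
 \Bigl[-\partial_\vartheta^2-2(1-\eps)\cot\vartheta\,\partial_\vartheta+(1-\eps)^2\Bigr]\,k
 =-\frac{1}{N_\eps}\,\frac{\vartheta}{\sin\vartheta}\,.
\end{equation}
The kernel is finite at $\vartheta=0$ and $\vartheta=\pi$ (see App.~\ref{app:check}). Setting
$k=P(\vartheta)/(N_\eps\sin\vartheta)$, we have through $\cO(\eps)$
\begin{equation}
 P''-2\eps\,(P\cot\vartheta)'=\vartheta\,,\qquad P(0)=P(\pi)=0\,.
\end{equation}
At $\eps=0$ the solution is $P=\vartheta(\vartheta^2-\pi^2)/6$. At the next order,
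\begin{equation}\label{eq:Pprime}
 P'(\vartheta)=\frac{3\vartheta^2-\pi^2}{6}
 +\eps\Bigl[\frac{\vartheta(\vartheta^2-\pi^2)}{3}\cot\vartheta-\frac{\zeta_3}{2}\Bigr]
 +\cO(\eps^2)\,.
\end{equation}
The constant is fixed by $\int_0^\pi P'\,\df\vartheta=0$, together with
\begin{equation}
 \int_0^\pi\df\vartheta\;\vartheta(\vartheta^2-\pi^2)\cot\vartheta
 =\sum_{n\geq1}\frac1n\int_0^\pi\df\vartheta\,(3\vartheta^2-\pi^2)\cos2n\vartheta
 =\frac{3\pi}{2}\,\zeta_3\,.
\end{equation}

Since $\tilde P'(\eta)=P'(i\eta)$, Eq.~\eqref{eq:X1d} becomes
\begin{equation}
 X=\frac{8}{N_\eps}\int_0^\infty\df z\;m(z)\,
 \Bigl\{3z^2+\pi^2+\eps\bigl[2z(z^2+\pi^2)\coth z+3\zeta_3\bigr]+\cO(\eps^2)\Bigr\}\,.
\end{equation}
The four integrals that appear here are evaluated in App.~\ref{app:int}:
\begin{align}
 \int_0^\infty\df z\;m&=\frac{\zeta_3}{4}\,,&
 \int_0^\infty\df z\;z^2\,m&=\frac{\zeta_5}{8}-\frac{\zeta_2\zeta_3}{4}\,,\nn\\
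 \int_0^\infty\df z\;z\coth z\;m&=\frac{3\zeta_4}{16}\,,&
 \int_0^\infty\df z\;z^3\coth z\;m&=-\frac{33\zeta_6}{64}-\frac{3\zeta_3^2}{16}\,.
 \label{eq:four}
\end{align}
With $\pi^2\zeta_4=\frac{21}{2}\zeta_6$, we obtain
\begin{equation}\label{eq:X}
 X=\frac{3}{N_\eps}\Bigl[\zeta_5+2\zeta_2\zeta_3
 +\eps\Bigl(\zeta_3^2+\frac{31}{4}\zeta_6\Bigr)+\cO(\eps^2)\Bigr]\,.
\end{equation}

\subsection{Result}

We now combine Eqs.~\eqref{eq:RI}, \eqref{eq:IX} and \eqref{eq:X}. In the
$\overline{\rm MS}$ scheme, $g^2N_\eps b^{2\eps}=4a\,e^{\eps L_b}\,[1+\cO(\eps^2)]$ at leading
order in $a$. Therefore
\begin{equation}\label{eq:bare}
 \ln R_{\rm bare}=\frac{16}{3}\,a^3\,\cT\,e^{3\eps L_b}
 \left[\frac{\zeta_5+2\zeta_2\zeta_3}{\eps}+\zeta_3^2+\frac{31}{4}\zeta_6+\cO(\eps)\right]
 +\cO(a^4)\,.
\end{equation}
Subtracting the pole gives Eq.~\eqref{eq:main}. For $q\bar qg$ the color factor is
$\cT=\frac32N_c$~\cite{GYZ}, so that
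\begin{equation}\label{eq:Rqqg}
 R_{q\bar qg}=1+a^3N_c\Bigl[24\,(\zeta_5+2\zeta_2\zeta_3)\,L_b+8\zeta_3^2+62\zeta_6\Bigr]
 +\cO(a^4)\,.
\end{equation}
Together with the dipole of Ref.~\cite{LiZhu}, this gives the complete three-loop soft
function through Eq.~\eqref{eq:Rdef}.

The result passes several checks. First, Eq.~\eqref{eq:bare} has only a single pole and no
rapidity divergence, as factorization requires. Second, the pole gives
\begin{equation}\label{eq:gR}
 \gamma_R=16\,(\zeta_5+2\zeta_2\zeta_3)\,\cT\,a^3+\cO(a^4)\,.
\end{equation}
Through Eq.~\eqref{eq:gH}, this agrees in sign and magnitude with Eqs.~(7) and (13) of
Ref.~\cite{ADG}. For $q\bar qg$, it also agrees with the term
$-3N_c(\zeta_5+2\zeta_2\zeta_3)(\alpha_s/2\pi)^3$ verified in the three-loop amplitudes of
Ref.~\cite{ThreeLoopAmp}. The opposite sign is printed in Eqs.~(2.27) and (2.32) of the arXiv
version of Ref.~\cite{GYZ}. Third, the finite part has uniform weight six, as expected for a
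term that is the same in QCD and in $\mathcal N=4$ super Yang--Mills theory. Finally,
App.~\ref{app:check} confirms the $\cO(\eps)$ constant in Eq.~\eqref{eq:Pprime} by a
different method. No diagrammatic calculation of the finite part is available for
comparison.

\section{N$^3$LL$'$ resummation}\label{sec:resum}

\subsection{Resummed formula}

We evaluate the hard functions at $\mu_h\sim Q$ and the other factors at $\mu_l\sim\mu_b$.
Solving Eqs.~\eqref{eq:RG} and \eqref{eq:gH} gives
\begin{align}\label{eq:resum}
 W={}&\bigl[H(v,w,\mu_h)+r(b)\,H_L(v,w,\mu_h)\bigr]\;R(b,\mu_l)\,
 \prod_{i=1}^3\hat J_i(b,\mu_l,\mu_l^2)
 \Bigl(\frac{Q_i^2}{\mu_l^2}\Bigr)^{-\cD_i(b,\mu_l)}\nn\\
 &\times\exp\biggl\{-\int_{\mu_l^2}^{\mu_h^2}\frac{\df\mu^2}{\mu^2}
 \biggl[\sum_{i=1}^3\Bigl(\frac{\Gamma_i}{2}\ln\frac{Q_i^2}{\mu^2}+\gamma_i\Bigr)
 -\gamma_R\biggr]\biggr\}\,.
\end{align}
With the ingredients in Tab.~\ref{tab:orders}, Eqs.~\eqref{eq:fourier} and \eqref{eq:resum}
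give the $q\bar qg$ channel of the coplanar EEEC at N$^3$LL$'$ in full color. Note that $H_L$
is needed only to two loops, because $r$ starts at $\cO(a)$. The same function $W$ governs
the coplanar limit of the fully differential EEEC, through the change of variables in Sec.~5
of Ref.~\cite{GYZ}. That observable therefore reaches the same accuracy.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
ingredient & N$^3$LL & N$^3$LL$'$ & source\\\hline
$\Gamma_i$, $\beta$ & 4-loop & 4-loop & \cite{HKM,vMPS}, \cite{Beta}\\
$\gamma_i$, $\cD_i$ & 3-loop & 3-loop & collected in \cite{GYZ}\\
$\gamma_R$ & 3-loop & 3-loop & \cite{ADG}, Eq.~\eqref{eq:gR}\\
$H$ & 2-loop & 3-loop & \cite{ThreeLoopAmp}\\
$H_L$ & 1-loop & 2-loop & \cite{Garland,TwoLoopAmp}\\
$\hat J_i$ & 2-loop & 3-loop & \cite{LYZZ,EMV,EMVFF,LiZhu}\\
$r$ & 2-loop & 3-loop & \cite{LYZZpol,ZhuPol}\\
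$R$ & $1$ & 3-loop & Eq.~\eqref{eq:Rqqg}\\\hline
\end{tabular}
\caption{Perturbative orders needed in Eq.~\eqref{eq:resum}, at the canonical scales.}
\label{tab:orders}
\end{table}

\subsection{Fixed-order expansion}

Let $L=\ln(Q^2/\mu_b^2)$ and $a=a(Q)$. At order $a^n$, N$^3$LL determines the six towers
$L^{2n},\dots,L^{2n-5}$ in $W$, and N$^3$LL$'$ adds the seventh. In particular, it fixes the
complete singular distribution at order $a^3$ relative to the three-jet Born term, including
the coefficient of $\delta(\tau_p)$. At order $a^4$, it fixes all terms
$\ln^k\tau_p/\tau_p$ with $k\geq1$.

To display the new terms, we write for $\tau_p>0$
\begin{equation}
 \frac{1}{\sigma_{\rm LO}}\frac{\df\sigma}{\df\tau_p}
 =\int_T\df v\,\df w\;H^{(0)}\sum_{n\geq1}a^nA_n\,.
\end{equation}
The Fourier transform in Eq.~\eqref{eq:fourier} maps $L\to-2/\tau_p$ and
$L^2\to8\ln(2\tau_p/\xi)/\tau_p$. Expanding Eq.~\eqref{eq:resum} to first order gives
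\begin{equation}
 A_1=\frac{1}{\tau_p}\Bigl[-8(2C_F+C_A)\ln\frac{2\tau_p}{\xi}+8C_F\ln u
 +4C_A\ln\frac{vw}{u}-12C_F-2\beta_0\Bigr]\,,
\end{equation}
which agrees with Ref.~\cite{GYZ}.

The polarized term first changes the distribution at $\tau_p>0$ at the next order. Using
Eqs.~\eqref{eq:H0} and \eqref{eq:r1} and $a(\mu_b)=a\,(1+a\beta_0L+\dots)$, we find that the
following must be added to the coefficient $A_2$ of Ref.~\cite{GYZ}:
\begin{equation}\label{eq:dA2}
 \Delta A_2=\frac{C_A-2T_Fn_f}{3}\;\frac{2u}{(1-v)^2+(1-w)^2}\,
 \Bigl(A_1-\frac{2\beta_0}{\tau_p}\Bigr)\,.
\end{equation}
This is an NNLL effect. It is small because the gluon and quark contributions partly cancel.
For $n_f=5$ and $u=v=w$, it multiplies $W$ by $1-a(\mu_b)/2$ at leading order.

The tripole constant $c_R=N_c(8\zeta_3^2+62\zeta_6)\approx223.9$ contributes
$a^3c_RH^{(0)}$ to the integrand of the $\delta(\tau_p)$ term. At $\tau_p>0$ it first appears
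in
\begin{equation}
 \Delta A_4=c_R\Bigl(A_1-\frac{6\beta_0}{\tau_p}\Bigr)\,.
\end{equation}
In the resummed formula it multiplies $W$ by $1+c_R\,a^3(\mu_b)$. For $\alpha_s(\mu_b)=0.2$,
this is a correction of about $0.1\%$.

\section{Analysis}\label{sec:analysis}

\subsection{Three gluon jets}

For three gluon jets, Eq.~\eqref{eq:fact} holds with the square bracket replaced by
\begin{equation}
 \sum_{\lambda_1,\lambda_2,\lambda_3}H_{\lambda_1\lambda_2\lambda_3}
 \prod_{i=1}^3\bigl[1+\lambda_i\,r(b)\bigr]\,,
\end{equation}
where $\lambda_i=+1$ for normal polarization and $\lambda_i=-1$ for polarization in the
plane. The channel $\gamma^*\to ggg$ is suppressed by $a^2$ relative to $q\bar qg$. At
N$^3$LL$'$ it therefore needs only the first correction to its hard function, which follows
from the amplitudes of Ref.~\cite{TwoLoopAmp}, and one-loop jet and soft functions. The
tripole does not enter this channel at our accuracy.

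It does enter for $H\to ggg$. There the color state is $f^{abc}$, for which $\cT=9N_c$, and
Eq.~\eqref{eq:main} gives
\begin{equation}
 R_{ggg}=1+a^3N_c\Bigl[144\,(\zeta_5+2\zeta_2\zeta_3)\,L_b+48\zeta_3^2+372\zeta_6\Bigr]
 +\cO(a^4)\,.
\end{equation}
Combined with the three-loop amplitudes of Ref.~\cite{HiggsAmp}, this extends the
N$^3$LL$'$ formula to gluonic Higgs decays in the heavy-top limit.

\subsection{Shape dependence at N$^4$LL}

Since $R$ is independent of the shape to all orders, it cancels in a ratio of two shapes at
the same $b$ and $Q$. Eqs.~\eqref{eq:fact} and \eqref{eq:RG} give
\begin{equation}\label{eq:ratio}
 \frac{W(b,v,w)}{W(b,v_0,w_0)}
 =\frac{[H+rH_L](v,w,\mu)}{[H+rH_L](v_0,w_0,\mu)}\,
 \Bigl(\frac{u}{u_0}\Bigr)^{-2\cD_q(b,\mu)}
 \Bigl(\frac{vw\,u_0}{v_0w_0\,u}\Bigr)^{-\cD_g(b,\mu)}\,.
\end{equation}
For $\mu\sim Q$, the large logarithms appear only in $\cD_i$ and $r$. N$^4$LL accuracy means
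controlling the terms $a^nL^{n-3}$ in the logarithm of Eq.~\eqref{eq:ratio}. This requires
four-loop $\Gamma_i$ and $\beta$, and three-loop boundary values, all of which are in
Tab.~\ref{tab:orders}. The ratio is thus known at N$^4$LL in full color. The normalization at
that order still needs the five-loop cusp anomalous dimension and the four-loop term of
$\gamma_R$, neither of which we determine.

\section{Conclusion}

In this paper, we completed the three-loop TMD soft function for three outgoing Wilson lines
with a displacement normal to their plane. Its non-dipole part is fixed by the action of a
classical Yang--Mills field. In a symmetric radial gauge, this action reduces to a
one-dimensional integral, whose pole gives the known constant $\zeta_5+2\zeta_2\zeta_3$ and
whose next term gives the finite part in Eq.~\eqref{eq:main}. After including the linear
polarization of the gluon jet, we obtained the coplanar EEEC at N$^3$LL$'$ in full color.

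A comparison with data will require a numerical implementation, matching to fixed order, and
a treatment of hadronization. It would also be interesting to extend the classical
calculation to incoming Wilson lines, as needed for $V+$jet production at hadron colliders,
and to four lines, where the color charges precess. Finally, the quantum fluctuations around
the field in Eq.~\eqref{eq:A1} may provide access to the four-loop term of $\gamma_R$.

\appendix

\section{Integration over the ideal triangle}\label{app:tri}

In this appendix, we derive Eq.~\eqref{eq:chord}. Two points $p$ and $p'$ define an oriented
geodesic $G$. If $s$ is the position of $p$ along $G$, then
$\df A_p\,\df A_{p'}=\sinh\eta\;\df\eta\,\df s\,\df G$~\cite{Santalo}. In the upper half-plane,
$\df G=2\,\df x_-\df x_+/(x_+-x_-)^2$, where $x_\pm$ are the endpoints of $G$. A geodesic that
crosses $\triangle$ in a chord of length $z$ therefore contributes
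$\int_0^z\df\eta\,(z-\eta)\sinh\eta\,F(\eta)$.

It remains to find the distribution of $z$~\cite{BridgemanDumas}. Place the vertices at $0$,
$1$ and $\infty$. There are six equivalent classes of oriented geodesics, labeled by the sides
through which they enter and leave. For the class $x_-<0$, $x_+>1$, the chord length is
$z=z_1+z_2$, where
\begin{equation}
 e^{2z_1}=\frac{x_+}{x_+-1}\,,\qquad e^{2z_2}=\frac{x_--1}{x_-}\,.
\end{equation}
In these variables $x_+-x_-=\sinh z/(2\sinh z_1\sinh z_2)$, and so
$\df G=2\,\df z_1\df z_2/\sinh^2z$. Integrating at fixed $z$ and summing the six classes gives
the measure $12\,z\,\df z/\sinh^2z$, which proves Eq.~\eqref{eq:chord}. For $F=1$, the formula
gives $12(\pi^2/4-\pi^2/6)=\pi^2$, the squared area of $\triangle$.

\section{One-dimensional integrals}\label{app:int}

In this appendix, we evaluate Eq.~\eqref{eq:four}. Let $\Lambda=\ln(1-e^{-2z})$, so that
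$m=\frac12\Lambda^2+z\Lambda$ and $\coth z=1+\Lambda'$. Expanding in powers of $e^{-2z}$ gives
\begin{equation}
 I_{k,l}\equiv\int_0^\infty\df z\;z^k\Lambda^l
 =\frac{(-1)^l\,k!\,l!}{2^{k+1}}\;\zeta(k+2,\underbrace{1,\dots,1}_{l-1})\,.
\end{equation}
The terms with $\Lambda'$ are integrated by parts, and we obtain
\begin{equation}
 \int_0^\infty\df z\;z^k\,m=\frac12I_{k,2}+I_{k+1,1}\,,\qquad
 \int_0^\infty\df z\;z^k\coth z\;m=I_{k+1,1}-\frac k2I_{k,2}-\frac k6I_{k-1,3}\,,
\end{equation}
where $k\geq1$ in the second formula. Eq.~\eqref{eq:four} then follows from the standard values
\begin{align}
 \zeta(2,1)&=\zeta_3\,,&\zeta(3,1)&=\tfrac14\zeta_4\,,&
 \zeta(2,1,1)&=\zeta_4\,,\nn\\
 \zeta(4,1)&=2\zeta_5-\zeta_2\zeta_3\,,&\zeta(5,1)&=\tfrac34\zeta_6-\tfrac12\zeta_3^2\,,&
 \zeta(4,1,1)&=\tfrac{23}{16}\zeta_6-\zeta_3^2\,.
\end{align}

\section{Harmonic expansion of the kernel}\label{app:check}

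Here we calculate $k$ without using Eq.~\eqref{eq:ode}. Set $\lambda=1-\eps$. Inserting the
Gegenbauer expansion of the plane wave in Eq.~\eqref{eq:i0} gives
\begin{equation}
 \frac{1}{y+i0}=-i\,\Gamma(\lambda)\sum_{n\geq0}i^n\,(n+\lambda)\,\rho_n\,C_n^\lambda(y)\,,
 \qquad \rho_n=\frac{\Gamma(\frac{n+1}{2})}{\Gamma(\frac{n+1}{2}+\lambda)}\,.
\end{equation}
On harmonics of degree $n$ we have $M^2=(n+\lambda)^2$. Orthogonality then yields
\begin{equation}
 k=2\pi^{\lambda+1}\,\Gamma(\lambda)\sum_{n\geq0}(-1)^{n+1}\,
 \frac{\rho_n^2}{n+\lambda}\,C_n^\lambda(\cos\vartheta)\,.
\end{equation}
This series converges absolutely for $0\leq\vartheta\leq\pi$, which justifies the boundary
conditions used in the main text.

At $\vartheta=0$, we shift $n$ by one and expand in $\eps$. With the harmonic number
$h_y=\psi(y+1)+\gamma_E$, we find
\begin{equation}
 N_\eps\,k(0)=2\sum_{n\geq1}\frac{(-1)^n}{n^2}
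 \Bigl[1+\eps\Bigl(2h_{n/2}-2h_n+2+\frac1n\Bigr)\Bigr]
 =-\frac{\pi^2}{6}-\eps\Bigl(\frac{\pi^2}{3}+\frac{\zeta_3}{2}\Bigr)
\end{equation}
through $\cO(\eps)$. We have used the Euler sums $\sum(-1)^nh_n/n^2=-\frac58\zeta_3$ and
$\sum(-1)^nh_{n/2}/n^2=-\frac38\zeta_3$. The result equals $P'(0)$ in Eq.~\eqref{eq:Pprime},
as it must.

\end{document}
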